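\documentclass{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\disc}{\mathrm{disc}}

\title{A short proof that complete graphs have\\ high discrepancy $1$-factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ai, He, Im and Lee showed that, for large $n$ and any signing of the edges of $K_{2n}$ by $\pm1$, there is a $1$-factorization in which the signs on each perfect matching sum to more than $cn$ in absolute value, where $c>0$ is an absolute constant. We give a short elementary proof, with $c=1/75$. The only outside result it uses is Azuma's inequality.
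\end{abstract}

\section{Introduction}\label{sec:intro}

Discrepancy theory asks how much imbalance is unavoidable when a set is colored. For edge colorings of graphs, such questions go back to the work of Erd\H{o}s and Spencer~\cite{ES} on cliques and of Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS} on spanning trees. We measure imbalance as in~\cite{AHIL}.

\begin{definition}
Given a signing $\sigma:E(G)\to\{-1,+1\}$ and a nonempty set $H$ of edges of $G$, write $S_\sigma(H):=\sum_{e\in H}\sigma(e)$. The \emph{signed discrepancy} and the \emph{discrepancy} of $H$ are
\[
\disc^{\pm}(H):=\frac{S_\sigma(H)}{|H|}\qquad\text{and}\qquad \disc(H):=|\disc^{\pm}(H)|.
\]
\end{definition}

Much is known about finding one spanning subgraph of high discrepancy, such as a Hamilton cycle~\cite{BCJP}, an $H$-factor~\cite{BCPT,BCG}, or a copy of a given graph in a complete graph~\cite{CGK}. Ai, He, Im and Lee~\cite{AHIL} asked for a whole decomposition into such subgraphs. They proved the following theorem with an unoptimized constant of order $10^{-23}$. The purpose of this paper is to give a simpler proof, which also yields the constant stated here.

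\begin{theorem}\label{thm:main}
Let $c=1/75$ and let $n$ be sufficiently large. For every signing $\sigma:E(K_{2n})\to\{-1,+1\}$, there is a $1$-factorization of $K_{2n}$ in which every factor $\psi$ satisfies $\disc(\psi)>c$.
\end{theorem}

We deduce it from the next statement, which says that the factors can all be kept close to the average sign, and can also all be pushed away from it. Part~(1) is a case of \cite[Theorem~1.3]{AHIL}, and part~(2) is a quantitative form of \cite[Theorem~4.1]{AHIL}. We prove the two parts together.

\begin{theorem}\label{thm:two}
Let $\varepsilon>0$ and let $n$ be sufficiently large in terms of $\varepsilon$. Let $\sigma:E(K_{2n})\to\{-1,+1\}$ and put $\mu=\disc^{\pm}(K_{2n})$. Then $K_{2n}$ has
\begin{enumerate}[label=\textup{(\arabic*)}]
\item a $1$-factorization in which every factor $\psi$ satisfies $|\disc^{\pm}(\psi)-\mu|\le\varepsilon$, and
\item a $1$-factorization in which every factor $\psi$ satisfies $|\disc^{\pm}(\psi)-\mu|\ge\frac{1}{36}(1-|\mu|)^2-\varepsilon$.
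\end{enumerate}
\end{theorem}

We keep the basic plan of~\cite{AHIL}: relabel the vertices at random and, if $|\mu|$ is small, exchange edges between factors along $4$-cycles. There the $4$-cycles are supplied by the resolution of the Oberwolfach problem~\cite{GJKKO}, the useful ones are counted by dependent random choice, and concentration comes from Talagrand's inequality for permutations~\cite{McD} together with a variance estimate. The factors are then treated in pairs, which leaves three of them to a separate argument. The bipartite analogue of Xue and Zhou~\cite{XZ} also relies on~\cite{GJKKO} and~\cite{McD}.

Two observations make these steps unnecessary. First, the factors need not be paired. It is enough to split them into two classes so that each $4$-cycle joins a factor of one class to a factor of the other, and a factorization of this kind can be written down for every $n\ge4$ (Lemma~\ref{lem:design}). One rule then treats all factors at once: on each $4$-cycle, the first class takes the heavier pair of opposite edges. Second, the average gain from this rule is bounded below in a few lines by looking at the minority sign at each vertex (Lemma~\ref{lem:gap}).

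\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We write $[N]=\{1,\dots,N\}$ and identify a graph with its edge set. A \emph{$1$-factorization} is a partition of the edges into perfect matchings, called its \emph{factors}. The two \emph{halves} of a $4$-cycle are its two pairs of opposite edges. All constants implicit in $O(\cdot)$ are absolute.

\subsection{Concentration inequalities}

We need only the following standard form of Azuma's inequality, which goes back to Maurey~\cite{Maurey}.

\begin{lemma}\label{lem:azuma}
Let $h$ be a real function on the permutations of $[N]$ that changes by at most $L$ when two values of the permutation are exchanged. For a uniformly random permutation $\pi$ and every $t>0$,
\[
\PP\bigl(|h(\pi)-\EE h|> t\bigr)\le 2\exp\left(-\frac{t^2}{2L^2N}\right).
\]
\end{lemma}

\begin{proof}
Reveal $\pi(1),\dots,\pi(N)$ in turn. Given the first $i-1$ values, exchanging the values $a$ and $b$ is a bijection between the completions with $\pi(i)=a$ and those with $\pi(i)=b$. So the conditional expectations of $h$ form a martingale with $N$ steps, each of absolute value at most $L$. Azuma's inequality \cite[Section~7.2]{AS} gives the stated bound for any such martingale.
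\end{proof}

\subsection{Decompositions of complete graphs}

For even $n$, the construction below is the classical doubling of the round-robin factorization; see~\cite{MR} for a survey of such constructions. For odd $n$, we insert two vertices by breaking edges, as in the prolongation of Latin squares. Related schedules, in which two round robins of slightly different sizes nearly coincide, appear in~\cite{BT}.

\begin{lemma}\label{lem:design}
For every $n\ge4$, there are a $1$-factorization of $K_{2n}$, split into two classes $\cA$ and $\cB$, and a family $\cQ$ of edge-disjoint $4$-cycles such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item each cycle of $\cQ$ has one half inside a factor from $\cA$ and the other half inside a factor from $\cB$;
\item in each factor, all but at most $9$ edges lie on cycles of $\cQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(m,\ell)=(n-1,n)$ if $n$ is even and $(m,\ell)=(n-2,n+1)$ if $n$ is odd. Thus $m$ is odd and $m+\ell=2n-1$. Name the vertices $u_1,\dots,u_\ell$ and $w_1,\dots,w_{m+1}$. For $s\in\ZZ_m$ and $t\in\ZZ_\ell$, let
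\begin{align*}
A_s&=\{u_iu_j,\ w_iw_j : 1\le i<j\le m,\ i+j\equiv s \pmod m\}\\
&\qquad\cup\{u_iu_n,\ w_iw_{m+1} : i\in[m],\ 2i\equiv s \pmod m\},\\
B_t&=\{u_iw_j : i\in[\ell],\ j\in[m+1],\ i+j\equiv t \pmod \ell\}.
\end{align*}
Since $2i\equiv s\pmod m$ has exactly one solution, the $A_s$ form a $1$-factorization of the union of the cliques on $\{u_1,\dots,u_m,u_n\}$ and $\{w_1,\dots,w_{m+1}\}$. The $B_t$ are matchings that partition the edges $u_iw_j$. If $n$ is even, we already have a $1$-factorization of $K_{2n}$.

If $n$ is odd, then $n=m+2$ and $\ell=m+3$. Each $A_s$ misses only $u_{m+1}$ and $u_{m+3}$, and $B_t$ misses only $u_t$ and $u_{t+1}$, with indices modulo $\ell$. Make the following changes.
\begin{itemize}
\item For each $t\in\ZZ_\ell$, add $u_tu_{t+1}$ to $B_t$.
\item For each $i\in[m-1]$, replace the edge $u_iu_{i+1}$ of $A_{2i+1}$ by $u_iu_{m+1}$ and $u_{i+1}u_{m+3}$. This alters every $A_s$ except $A_1$ exactly once. Add $u_{m+1}u_{m+3}$ to $A_1$.
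\end{itemize}
All the matchings are now perfect. The edges removed from the $A_s$ have moved to the $B_t$. The previously unused edges, namely those joining $u_{m+1}$ or $u_{m+3}$ to another $u_i$, have each been added once. So we again have a $1$-factorization.

In both cases, let $\cA=\{A_s:s\in\ZZ_m\}$ and $\cB=\{B_t:t\in\ZZ_\ell\}$, and let $\cQ$ consist of the cycles $u_iu_jw_iw_j$ with $i,j\in[m]$ and $j\ge i+2$. Such a cycle consists of all four edges whose ends have indices $i$ and $j$, so the cycles are edge-disjoint. Its halves are $\{u_iu_j,w_iw_j\}\subseteq A_{i+j}$ and $\{u_iw_j,u_jw_i\}\subseteq B_{i+j}$, which gives~(a).

For~(b), fix a factor. Set aside its at most four edges at vertices of index greater than $m$, and the added edge $u_tu_{t+1}$ if the factor is $B_t$ and $n$ is odd. On the remaining edges, the index sum $i+j\in[2m]$ is fixed modulo $m$ or modulo $\ell$, so it takes at most two values. If such an edge is on no cycle of $\cQ$, then $|i-j|\le1$, and so $i+j$ determines $\{i,j\}$. A matching has at most two edges with given indices. Hence at most $4+1+2\cdot2=9$ edges of the factor are on no cycle of $\cQ$.
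\end{proof}

\section{Proof of main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:two}}

Fix $\sigma$ and let $\mu=\disc^{\pm}(K_{2n})$. Choose distinct vertices $v_1,v_2,v_3,v_4$ uniformly at random, and put
\[
X=\sigma(v_1v_2)+\sigma(v_3v_4),\qquad Y=\sigma(v_2v_3)+\sigma(v_4v_1),\qquad \delta=\tfrac14\,\EE|X-Y|.
\]
Thus $X$ and $Y$ are the sums on the halves of a random $4$-cycle, and $0\le\delta\le1$. As $\EE X=\EE Y=2\mu$,
\begin{equation}\label{eq:maxmin}
\EE\max(X,Y)=2(\mu+\delta)\qquad\text{and}\qquad\EE\min(X,Y)=2(\mu-\delta).
\end{equation}

\begin{lemma}\label{lem:gap}
We have $\delta\ge\frac1{36}(1-|\mu|)^2-O(1/n)$.
\end{lemma}

\begin{proof}
In this proof we set $\sigma(vv)=+1$ and choose all random vertices uniformly and independently. This changes $\EE|X-Y|$ by $O(1/n)$. For each vertex $v$, let $\tau(v)$ be the more frequent sign at $v$, with ties broken arbitrarily, and let $r(v)=\PP_u\bigl(\sigma(uv)\ne\tau(v)\bigr)$. Both signs have frequency at least $r(v)$ at $v$. Let $r$ be the average of $r(v)$ over all vertices.

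Given $v_2$ and $v_3$, the probability that $\sigma(v_1v_2)$ and $\sigma(v_3v_4)$ both differ from $\sigma(v_2v_3)$ is at least $r(v_2)r(v_3)$. So the signs alternate along the three-edge walk $v_1v_2v_3v_4$ with probability at least $r^2$, and the same holds for $v_2v_3v_4v_1$. We have $|X-Y|\ge2$ if one of these walks alternates, and $|X-Y|=4$ if both do. Hence $\EE|X-Y|\ge4r^2$, and so $\delta\ge r^2-O(1/n)$.

It remains to bound $r$. Choose a sign $s$ such that $x:=\PP(\tau(v)=s)\le1/2$. If $\tau(u)\ne\tau(v)$, then $\sigma(uv)$ differs from $\tau(u)$ or from $\tau(v)$, and each of these events has probability $r$. Thus $x\le2x(1-x)\le2r$. If $\sigma(uv)=s$, then $\tau(v)=s$ or $\sigma(uv)\ne\tau(v)$. Therefore
\[
\frac{1-|\mu|}{2}-O(1/n)\le\PP(\sigma(uv)=s)\le x+r\le3r,
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $\cA$, $\cB$ and $\cQ$ from Lemma~\ref{lem:design}. Let $\pi$ be a uniformly random permutation of the vertices, and put $\sigma_\pi(uv)=\sigma(\pi(u)\pi(v))$. This signing is isomorphic to $\sigma$, so it suffices to find the two factorizations for some $\sigma_\pi$.

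Each cycle of $\cQ$ is shared by a factor from $\cA$ and a factor from $\cB$. Give the half with the larger $\sigma_\pi$-sum to the former and the other half to the latter, changing nothing in case of a tie. Let $F'$ be the set that the factor $F$ becomes. The cycles are edge-disjoint, and the two halves of a cycle cover the same vertices, so the sets $F'$ again form a $1$-factorization.

Fix $F$ and suppose that it contains halves of exactly $k$ cycles of $\cQ$, so that $n-9\le2k\le n$. The image under $\pi$ of each edge is a uniformly random edge, and that of each $4$-cycle is a uniformly random $4$-cycle. By~\eqref{eq:maxmin},
\[
\EE S_{\sigma_\pi}(F)=\mu n
\qquad\text{and}\qquad
\EE S_{\sigma_\pi}(F')=
\begin{cases}
\mu n+2k\delta&\text{if }F\in\cA,\\
\mu n-2k\delta&\text{if }F\in\cB.
\end{cases}
\]
The $k$ cycles and the other $n-2k$ edges of $F$ are pairwise vertex-disjoint. Each of them contributes to either sum a term in $[-2,2]$ that depends only on the values of $\pi$ on its own vertices. Exchanging two values of $\pi$ therefore changes either sum by at most $8$. By Lemma~\ref{lem:azuma}, the probability that one of these $2(2n-1)$ sums is more than $n^{2/3}$ from its mean is at most $8n\exp(-n^{1/3}/256)$, which is less than $1$ for large $n$.

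Hence there is a $\pi$ such that, with respect to $\sigma_\pi$, every factor $F$ satisfies
\[
|\disc^{\pm}(F)-\mu|\le n^{-1/3}
\qquad\text{and}\qquad
|\disc^{\pm}(F')-\mu|\ge\delta-\frac9n-n^{-1/3}.
\]
For large $n$, the factors $F$ give~(1), and by Lemma~\ref{lem:gap} the factors $F'$ give~(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:two} with $\varepsilon=10^{-4}$, so that $\frac1{74}-\varepsilon>\frac1{75}$. If $|\mu|\ge\frac1{74}$, then every factor in~(1) has discrepancy at least $\frac1{74}-\varepsilon$. Otherwise, every factor $\psi$ in~(2) satisfies
\[
\disc(\psi)\ge\frac{(1-|\mu|)^2}{36}-|\mu|-\varepsilon\ge\frac{1-38|\mu|}{36}-\varepsilon\ge\frac1{74}-\varepsilon.\qedhere
\]
\end{proof}

\section{Concluding remark}

Lemma~\ref{lem:azuma} also gives the general low-discrepancy result \cite[Theorem~1.3]{AHIL} directly. Suppose that $K_N$ is decomposed into graphs $F_i$, each with maximum degree at most $\Delta$ and at least $\varepsilon N$ edges. Apply the lemma to each $S_\sigma(\pi(F_i))$ with $L=4\Delta$ and $t=\varepsilon^2N$. For large $N$, a union bound gives a $\pi$ for which every $\disc^{\pm}(\pi(F_i))$ is within $\varepsilon$ of $\disc^{\pm}(K_N)$.

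The constant in Theorem~\ref{thm:main} cannot exceed $\sqrt5-2\approx0.236$. To see this, we use a standard signing (see \cite{CGK}). Let $\rho=(\sqrt5-1)/2$, make the edges inside a set of $\lfloor2\rho n\rfloor$ vertices negative, and make all other edges positive. Then $\mu=1-2\rho^2+o(1)=\sqrt5-2+o(1)$. A perfect matching has at most $\rho n$ negative edges, so its signed discrepancy is at least $1-2\rho=-(\sqrt5-2)$. Every $1$-factorization has a factor of signed discrepancy at most $\mu$, and that factor has discrepancy at most $\sqrt5-2+o(1)$.

\begin{question}
Does Theorem~\ref{thm:main} hold for every $c<\sqrt5-2$?
\end{question}

\end{document}
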